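\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\newcommand{\dR}{\mathrm{dR}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HH}{\mathbf{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical lattices via self-duality]{Canonical lattices in the de Rham cohomology of curves via self-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

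\begin{abstract}
Cais proved that if a smooth proper curve over the fraction field of a discrete valuation ring has an admissible model, then its first de Rham cohomology contains a canonical self-dual lattice, preserved by pullback and trace along finite generically \'etale morphisms. We give a short proof of this theorem in its full generality. A Jacobian determinant shows that pullback is integral for morphisms of regular models that need not be finite. Self-duality then yields both the independence of the model and the integrality of the trace. The proof uses neither flattening nor Grothendieck duality for morphisms between models.
\end{abstract}

\maketitle

\section{Introduction}

Fix a discrete valuation ring $R$, write $K$ for its fraction field, and set $S=\Spec R$. If $X_K$ is a smooth proper curve over $K$, possibly disconnected, then its first de Rham cohomology sits in the Hodge exact sequence
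\begin{equation}\label{hodge}
0\longrightarrow H^0(X_K,\Omega^1_{X_K/K})\longrightarrow H^1_{\dR}(X_K/K)\longrightarrow H^1(X_K,\O_{X_K})\longrightarrow 0,
\end{equation}
which we denote by $H(X_K/K)$. Cup product identifies this sequence with its dual, and a finite generically \'etale morphism of curves acts on it in both directions, by pullback and by trace. An \emph{integral structure} on \eqref{hodge} is a short exact sequence of finite free $R$-modules whose tensor product with $K$ is \eqref{hodge}.

The main theorem of Cais \cite[Theorem 5.11]{Cais} provides an integral structure compatible with duality, pullback and trace, as soon as $X_K$ has an admissible model $X$ (Definition \ref{admissible}). Its middle term $L(X)$ is the first hypercohomology of the complex $\O_X\to\omega_{X/S}$, which for regular $X$ already appears in work of Bloch \cite{Bloch}. The purpose of this paper is to give a simpler proof of that theorem, stated below as Theorem \ref{main}. As in \cite{Cais}, there is no restriction on $R$, on its residue field, or on the characteristic of $K$.

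Let us recall where the difficulty lies. Cais constructs pullback and trace as maps of complexes attached to a \emph{finite} morphism of models, and a finite morphism of curves need not extend to a finite morphism of regular models \cite{Abhyankar}, \cite[\S6]{LL}. He therefore passes to singular models, obtains a finite morphism from the flattening theorem of Raynaud and Gruson \cite{RG}, and uses results of Lipman and Artin on rational singularities to keep the models admissible. Grothendieck duality for morphisms between models then serves to construct the maps and to compare them. A second approach, through N\'eron models of Jacobians, recovers the same lattice under additional hypotheses, including a geometrically reduced closed fiber \cite{CaisNeron}. Other functorial integral structures have been studied by Vonk \cite{Vonk} for Hyodo--Kato cohomology of curves, by \v{C}esnavi\v{c}ius and Koshikawa \cite{CK} for semistable models in any dimension, and by Merici, R\"ulling and Saito \cite{MRS} for the cohomology of the structure sheaf.

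Our proof never asks for a finite morphism of models. Let $\rho:X_K\to Y_K$ be finite, and suppose first that the admissible models $X$ and $Y$ are regular. After blowing up points of $X$, we have a regular model $Z$ of $X_K$ that maps to both $X$ and $Y$. A determinant computation shows that $L(Z)$ contains both $L(X)$ and $\rho^*L(Y)$. Cup product is integral on $L(Z)$, so these two submodules pair integrally with each other. Since $L(X)$ is self-dual, it follows that
\[
\rho^*L(Y)\subseteq L(X).
\]
This one inclusion gives the theorem. The case $\rho=\mathrm{id}$ is the independence of the model, and the dual inclusion is the integrality of the trace. Singular admissible models are reduced to regular ones by a diagram chase and the same use of self-duality.

The ingredients are not new. The determinant is the classical fundamental class of a complete intersection morphism; see \cite[Appendix A]{BER} and \cite[\S2]{CR}, where it is used to construct traces on structure sheaves. The self-duality of $L(X)$ is due to Cais, and our proof of the exactness of \eqref{integral} below follows his \cite[Propositions 5.7 and 5.8]{Cais}. In studying base change, he also notes that a containment between two of his lattices forces equality \cite[Remarks 7.2]{Cais}. What we add is the deduction of the whole theorem from self-duality and pullback between regular models.

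No result of \cite{Cais} is used. Besides general facts about sheaf cohomology, we rely on the residue calculus and the elimination of indeterminacy, recalled in \S\ref{models}, and on three standard properties of the dualizing sheaf of a single curve over $S$, recalled in \S\ref{dualizing}. The theorem is proved in \S\ref{lattices}.

\tableofcontents

\section{Curves and models}\label{models}

We begin over the field $K$. Let $\tr:H^1(X_K,\Omega^1_{X_K/K})\to K$ be the trace of Serre duality. Over an algebraic closure of $K$ it is the sum of residues, up to a universal sign \cite[Appendix B]{Conrad}. There, global functions are locally constant and exact forms have no residues, so the maps
\[
d:H^i(X_K,\O_{X_K})\longrightarrow H^i(X_K,\Omega^1_{X_K/K})\qquad(i=0,1)
\]
vanish. This gives \eqref{hodge} and identifies $H^2_{\dR}(X_K/K)$ with $H^1(X_K,\Omega^1_{X_K/K})$. We put
\[
\langle a,b\rangle:=\tr(a\cup b)\qquad\text{for } a,b\in H^1_{\dR}(X_K/K).
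\]
This pairing is skew-symmetric. Since the product of two $1$-forms is zero, we have
\begin{equation}\label{graded}
\langle\eta,b\rangle=\pm\tr(\eta\cup\bar b)\qquad\text{for }\eta\in H^0(X_K,\Omega^1_{X_K/K}),
\end{equation}
where $\bar b$ is the image of $b$ in $H^1(X_K,\O_{X_K})$ and the sign depends only on conventions.

Let $\rho:X_K\to Y_K$ be finite and generically \'etale. The usual trace $\Tr:\rho_*\Omega^\bullet_{X_K/K}\to\Omega^\bullet_{Y_K/K}$ induces the map $\rho_*$ on de Rham cohomology. It is linear over $\Omega^\bullet_{Y_K/K}$, so $\rho_*(a\cup\rho^*b)=\rho_*a\cup b$. Moreover $\tr\circ\rho_*=\tr$, by the formula $\res_y\Tr(\eta)=\sum_{x\mapsto y}\res_x\eta$ for rational differentials over an algebraically closed field \cite[II, no.~12]{Serre}. We thus have the classical adjunction
\begin{equation}\label{adjoint}
\langle\rho_*a,b\rangle=\langle a,\rho^*b\rangle .
\end{equation}

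A \emph{model} of $X_K$ is a normal, proper and flat $S$-scheme $X$ together with an identification of its generic fiber with $X_K$. A \emph{resolution} of $X$ is a proper birational morphism $\pi:X'\to X$ with $X'$ regular. Because $X$ is normal, $\pi_*\O_{X'}=\O_X$ and $\pi$ is an isomorphism away from a closed subset of codimension $2$ in $X$. In particular $X'$ is again a model of $X_K$.

The fibers of a model $X$ have dimension one, so $H^2(X,\O_X)=0$, and the cohomology of $\O_X$ is computed after any base change by a two-term complex of finite free $R$-modules. The kernel of such a complex commutes with all base change exactly when its cokernel is free. Thus $X$ is cohomologically flat over $S$ if and only if $H^1(X,\O_X)$ is free, and the following is the definition of \cite[\S2]{Cais}.

\begin{definition}\label{admissible}
A model $X$ has \emph{rational singularities} if $R^1\pi_*\O_{X'}=0$ for some resolution $\pi:X'\to X$. It is \emph{admissible} if in addition $H^1(X,\O_X)$ is free.
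\end{definition}

A regular model has rational singularities: take $\pi=\mathrm{id}$. The only birational geometry we need is the elimination of indeterminacy on a regular surface; see \cite[Theorem 9.2.7]{Liu} or \cite[Tag 0C5H]{Stacks}.

\begin{proposition}\label{indeterminacy}
Let $X$ be a regular model of $X_K$, let $Y$ be a proper $S$-scheme, and let $\rho:X_K\to Y_K$ be a $K$-morphism. There is a finite sequence of blowups at closed points $Z\to X$ such that $\rho$ extends to an $S$-morphism $Z\to Y$.
\end{proposition}

The centers are points of the closed fiber, and so $Z$ is a regular model of $X_K$.

\section{The dualizing sheaf and Jacobian determinants}\label{dualizing}

Let $X$ be a model of $X_K$ and let $j:X_K\hookrightarrow X$ be the inclusion. Being normal of dimension $2$, the scheme $X$ is Cohen--Macaulay, so it has a relative dualizing sheaf $\omega_{X/S}$. This sheaf is coherent and $S$-flat, is compatible with restriction to open subschemes, and has generic fiber $\Omega^1_{X_K/K}$ \cite[\S\S3.5--3.6]{Conrad}. We always view it as a subsheaf of $j_*\Omega^1_{X_K/K}$. We use the following three properties.

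\smallskip
\noindent(D1) \emph{Duality.} There is a trace $H^1(X,\omega_{X/S})\to R$ that becomes $\tr$ over $K$. If $H^1(X,\O_X)$ is free, then cup product and trace give isomorphisms
\[
H^i(X,\omega_{X/S})\simeq\Hom_R(H^{1-i}(X,\O_X),R)\qquad(i=0,1).
\]
See \cite[Theorems 3.6.5 and 5.1.2]{Conrad}.

\smallskip
\noindent(D2) \emph{Reflexivity.} The sheaf $\omega_{X/S}$ satisfies Serre's condition $(S_2)$ \cite[Tag 0AWE]{Stacks}. Hence a local section of $j_*\Omega^1_{X_K/K}$ lies in $\omega_{X/S}$ if it does so outside a closed subset of codimension $2$.

\smallskip
\noindent(D3) \emph{The adjunction formula.} Suppose that a local ring $A=\O_{X,p}$, with fraction field $E$, is presented as $P/(F_1,\dots,F_n)$, where $P$ is the localization of $R[x_0,\dots,x_n]$ at a prime. The one-dimensional space $\Omega^1_{E/K}$ is generated by the $dx_i$ with relations $dF_k=0$, so
\[
\lambda\Bigl(\sum_{i=0}^n a_i\,dx_i\Bigr):=
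\det\begin{pmatrix}
a_0&\cdots&a_n\\
\partial F_1/\partial x_0&\cdots&\partial F_1/\partial x_n\\
\vdots&&\vdots\\
\partial F_n/\partial x_0&\cdots&\partial F_n/\partial x_n
\end{pmatrix}
\]
defines an isomorphism $\lambda:\Omega^1_{E/K}\to E$. Then the stalk of $\omega_{X/S}$ at $p$ is $\lambda^{-1}(A)$. Equivalently, if the minor $\Delta$ complementary to $a_0$ is nonzero, the stalk is generated by $dx_0/\Delta$. See \cite[Corollary 6.4.14 and Theorem 6.4.32]{Liu} and \cite[\S2.5 and Corollary 3.5.2]{Conrad}.

\begin{proposition}\label{jacobian}
Let $Y$ be a regular model of $Y_K$.
\begin{enumerate}
\item We have $d\O_Y\subseteq\omega_{Y/S}$.
\item If $Z$ is a regular model of a curve $Z_K$ and $f:Z\to Y$ is an $S$-morphism with $f_K$ finite, then pullback of differentials carries $\omega_{Y/S}$ into $f_*\omega_{Z/S}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that the kernel of a surjection of regular local rings is generated by as many elements as its height. Write a local ring $A$ of $Y$ as a quotient of a localization $P$ of $R[x_0,\dots,x_n]$. Its fraction field $E$ has transcendence degree $1$ over $K$, so the kernel has height $n$. Thus $A=P/(F_1,\dots,F_n)$ and (D3) applies; call the resulting isomorphism $\lambda_A$. For $g\in A$ we can write $dg=\sum a_i\,dx_i$ with $a_i\in A$, so $\lambda_A(dg)\in A$. This proves (1).

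For (2), let $B=\O_{Z,q}$ and $A=\O_{Y,f(q)}$, and write $B$ as a quotient of a localization of $A[y_1,\dots,y_m]$. As $f_K$ is finite, $A\to B$ is injective and the fraction field of $B$ is finite over $E$. The kernel therefore has height $m$, and is generated by elements $G_1,\dots,G_m$, which we may lift to $R[x,y]$ after clearing denominators. Then $B$ is the quotient of a localization of $R[x,y]$ by the $n+m$ elements $F_k$, $G_l$, and (D3) applies to this presentation too. For $\eta=\sum a_i\,dx_i\in\Omega^1_{E/K}$ we find
\[
\lambda_B(f^*\eta)=
\det\begin{pmatrix}
a&0\\
\partial F/\partial x&0\\
\partial G/\partial x&\partial G/\partial y
\end{pmatrix}
=\lambda_A(\eta)\cdot\det(\partial G/\partial y).
\]
The last determinant lies in $B$. Hence $\lambda_A(\eta)\in A$ implies $\lambda_B(f^*\eta)\in B$.
\end{proof}

Now let $X$ be a model with a resolution $\pi:X'\to X$. By (D2) we have $\pi_*\omega_{X'/S}\subseteq\omega_{X/S}$, since the two sheaves agree wherever $\pi$ is an isomorphism. Together with Proposition \ref{jacobian}(1) for $X'$, this gives
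\begin{equation}\label{inclusion}
d\O_X\subseteq\pi_*\omega_{X'/S}\subseteq\omega_{X/S}.
\end{equation}
In particular, every model with rational singularities carries the subcomplex
\[
\omega^\bullet_{X/S}:=\bigl[\,\O_X\xrightarrow{\ d\ }\omega_{X/S}\,\bigr]\subseteq j_*\Omega^\bullet_{X_K/K},
\]
placed in degrees $0$ and $1$. It is closed under multiplication, and tensoring it with $K$ gives all of $j_*\Omega^\bullet_{X_K/K}$.

\section{Self-duality and functoriality}\label{lattices}

\begin{definition}
For a model $X$ with rational singularities, put $H^1(X/R):=\HH^1(X,\omega^\bullet_{X/S})$, and let $L(X)$ be its image in $H^1(X/R)\otimes_RK=H^1_{\dR}(X_K/K)$. We write $H(X/R)$ for the sequence
\begin{equation}\label{integral}
0\longrightarrow H^0(X,\omega_{X/S})\longrightarrow H^1(X/R)\longrightarrow H^1(X,\O_X)\longrightarrow0
\end{equation}
induced by $0\to\omega_{X/S}[-1]\to\omega^\bullet_{X/S}\to\O_X\to0$.
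\end{definition}

Below, $(\cdot)^\vee$ denotes the $R$-linear dual.

\begin{proposition}\label{selfdual}
Let $X$ be a model with rational singularities.
\begin{enumerate}
\item We have $\langle L(X),L(X)\rangle\subseteq R$.
\item If $X$ is admissible, then $H(X/R)$ is an integral structure on $H(X_K/K)$, with middle term $L(X)$. The map $a\mapsto\langle a,\cdot\rangle$ is an isomorphism of exact sequences $H(X/R)\simeq H(X/R)^\vee$, and
\begin{equation}\label{dual}
L(X)=\{a\in H^1_{\dR}(X_K/K):\langle a,L(X)\rangle\subseteq R\}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\omega^\bullet_{X/S}$ is closed under multiplication, the cup product of two elements of $L(X)$ comes from $\HH^2(X,\omega^\bullet_{X/S})$. This module is a quotient of $H^1(X,\omega_{X/S})$, because $H^2(X,\O_X)=0$, and the trace takes $H^1(X,\omega_{X/S})$ into $R$. This proves (1).

Suppose that $X$ is admissible. By (D1) the modules $H^i(X,\omega_{X/S})$ are finite free. The connecting maps $d:H^i(X,\O_X)\to H^i(X,\omega_{X/S})$ vanish over $K$, and therefore vanish. So \eqref{integral} is exact. Its outer terms are finite free, hence so is its middle term, which thus maps isomorphically onto $L(X)$.

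Extend a basis of $H^0(X,\omega_{X/S})$ to a basis of $L(X)$ by lifting a basis of $H^1(X,\O_X)$. By \eqref{graded} and skew-symmetry, the Gram matrix of the pairing is
\[
\begin{pmatrix}0&M\\-M^{t}&N\end{pmatrix},
\]
where $M$ is, up to sign, the matrix of the duality between $H^0(X,\omega_{X/S})$ and $H^1(X,\O_X)$. By (D1), $M$ is invertible over $R$, and by (1), $N$ has entries in $R$. The Gram matrix is therefore invertible over $R$, which is \eqref{dual}. Its shape shows that the resulting isomorphism $L(X)\simeq L(X)^\vee$ takes $H^0(X,\omega_{X/S})$ onto $H^1(X,\O_X)^\vee$.
\end{proof}

We next reduce to regular models.

\begin{lemma}\label{resolve}
If $X$ is an admissible model of $X_K$, then there is a regular admissible model $X'$ of $X_K$ with $L(X')=L(X)$.
\end{lemma}

\begin{proof}
Choose a resolution $\pi:X'\to X$ with $R^1\pi_*\O_{X'}=0$. For any abelian sheaf $\F$ on $X'$, the Leray spectral sequence shows that $H^1(X,\pi_*\F)\to H^1(X',\F)$ is injective, and bijective if $R^1\pi_*\F=0$. In particular $H^1(X',\O_{X'})=H^1(X,\O_X)$, so $X'$ is admissible. Abbreviating $\omega_{X'/S}$ to $\omega'$, we have a commutative diagram with exact rows
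\[
\xymatrix@C=14pt{
H^0(X,\pi_*\omega')\ar[r]\ar@{=}[d]&\HH^1(X,\pi_*\omega'^{\bullet})\ar[r]\ar[d]&H^1(X,\O_X)\ar[r]\ar[d]^{\simeq}&H^1(X,\pi_*\omega')\ar@{^{(}->}[d]\\
H^0(X',\omega')\ar[r]&\HH^1(X',\omega'^{\bullet})\ar[r]&H^1(X',\O_{X'})\ar[r]&H^1(X',\omega').
}
\]
By the four lemma, the second vertical map is surjective. Every element of $L(X')$ thus comes from $\pi_*\omega'^{\bullet}$, which is a subcomplex of $\omega^\bullet_{X/S}$ by \eqref{inclusion}. Hence $L(X')\subseteq L(X)$. Proposition \ref{selfdual}(1) for $X$ now gives $\langle L(X),L(X')\rangle\subseteq R$, and \eqref{dual} for $X'$ gives $L(X)\subseteq L(X')$.
\end{proof}

\begin{proposition}\label{key}
Let $X$ and $Y$ be admissible models of $X_K$ and $Y_K$. For every finite $K$-morphism $\rho:X_K\to Y_K$ we have $\rho^*L(Y)\subseteq L(X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{resolve} we may assume that $X$ and $Y$ are regular. Proposition \ref{indeterminacy} provides a regular model $Z$ of $X_K$ and morphisms $Z\to X$ and $Z\to Y$ whose generic fibers are $\mathrm{id}$ and $\rho$. By Proposition \ref{jacobian}(2), pullback along these morphisms maps $\omega^\bullet_{X/S}$ and $\omega^\bullet_{Y/S}$ to $\omega^\bullet_{Z/S}$. Therefore $L(Z)$ contains both $L(X)$ and $\rho^*L(Y)$, and Proposition \ref{selfdual}(1) gives
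\[
\langle\rho^*L(Y),L(X)\rangle\subseteq\langle L(Z),L(Z)\rangle\subseteq R.
\]
We conclude by \eqref{dual}.
\end{proof}

We can now prove Cais's theorem.

\begin{theorem}\label{main}
Let $X_K$ be a smooth proper curve over $K$ with an admissible model $X$. Then $H(X/R)$ is an integral structure on $H(X_K/K)$, self-dual under cup product, with the following properties.
\begin{enumerate}
\item If $X'$ is another admissible model of $X_K$, then exactly one isomorphism of exact sequences $H(X/R)\simeq H(X'/R)$ induces the identity of $H(X_K/K)$.
\item Let $Y_K$ be a smooth proper curve with an admissible model $Y$, and let $\rho:X_K\to Y_K$ be finite and generically \'etale. Then pullback and trace on the Hodge exact sequences restrict to morphisms of integral structures
\[
\rho^*:H(Y/R)\longrightarrow H(X/R)\qquad\text{and}\qquad\rho_*:H(X/R)\longrightarrow H(Y/R).
\]
\item When $H(X/R)$ and $H(Y/R)$ are identified with their duals, we have $(\rho^*)^\vee=\rho_*$ and $(\rho_*)^\vee=\rho^*$.
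\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence is Proposition \ref{selfdual}(2). Since $H^1(X,\O_X)$ is free, the sequence $H(X/R)$ is determined by $L(X)$: its first term is $L(X)\cap H^0(X_K,\Omega^1_{X_K/K})$, and its last term is the image of $L(X)$ in $H^1(X_K,\O_{X_K})$. A morphism of Hodge exact sequences therefore restricts to the integral structures, necessarily in a unique way, as soon as it respects the lattices $L$.

(1) Proposition \ref{key}, applied to $\rho=\mathrm{id}$ in both directions, gives $L(X)=L(X')$.

(2) For $\rho^*$ this is Proposition \ref{key}. For $\rho_*$, the adjunction \eqref{adjoint} gives
\[
\langle\rho_*L(X),L(Y)\rangle=\langle L(X),\rho^*L(Y)\rangle\subseteq\langle L(X),L(X)\rangle\subseteq R,
\]
so $\rho_*L(X)\subseteq L(Y)$ by \eqref{dual} for $Y$.

(3) The two equalities say that $\langle a,\rho^*b\rangle=\langle\rho_*a,b\rangle$ and $\langle b,\rho_*a\rangle=\langle\rho^*b,a\rangle$ for $a\in L(X)$ and $b\in L(Y)$. The first is \eqref{adjoint}, and the second follows from it by skew-symmetry.
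\end{proof}

\begin{remark}
The objects in Theorem \ref{main} are those of \cite{Cais}. The differential of $\omega^\bullet_{X/S}$ is determined by its generic fiber, and the self-duality used there is the one given by cup product and trace \cite[Remark 5.9]{Cais}. Being restrictions of maps over $K$, the maps in (2) are compatible with composition and with the isomorphisms in (1).
\end{remark}

\begin{remark}
Propositions \ref{jacobian} and \ref{key} do not assume that $\rho$ is generically \'etale. If for an arbitrary finite $\rho$ one takes \eqref{adjoint} as the definition of $\rho_*$, the proof above shows that Theorem \ref{main} holds for inseparable morphisms as well.
\end{remark}

\end{document}
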